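\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\cl}{\mathcal L}
\newcommand{\cg}{\mathcal G}
\newcommand{\ch}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The optimal Gevrey index]{The optimal Gevrey index for subelliptic Monge-Amp\`ere equations in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact Gevrey regularity of convex solutions of $\det D^2u=k$ in the plane when $k\approx x^{2\ell}+Ay^{2n}$, for all $\ell,n\ge1$. For $A=0$, strictly convex solutions have the Gevrey regularity of $k$, analyticity included. For $A>0$ and $u_{yy}\ge c_0>0$, the index is $n(\ell+1)/(n(\ell+1)-\ell)$, and it is attained for every analytic $k$ in this class. We also treat general right-hand sides of finite type under a lower bound for $\Delta u$.
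\end{abstract}

\maketitle

\section{Introduction}

This paper concerns convex solutions, in the sense of Alexandrov, of
\begin{equation}\label{MA}
u_{xx}u_{yy}-u_{xy}^2=k(x,y)\quad\text{in }\Omega\subset\R^2,
\end{equation}
where $\Omega$ is an open neighborhood of the origin and $k\ge0$ is smooth. Where $k>0$, the solution is strictly convex and smooth \cite{Fig}, and it inherits the Gevrey regularity of $k$ \cite{Fr}. Near a zero of $k$ it may fail to be smooth. The basic class of degenerate right-hand sides is given by
\begin{equation}\label{model}
c^{-1}(x^{2\ell}+Ay^{2n})\le k(x,y)\le c\,(x^{2\ell}+Ay^{2n}),
\end{equation}
with $A\ge0$ and integers $\ell,n\ge1$.

Guan \cite{Gu} proved that $C^{1,1}$ solutions with $u_{yy}\ge c_0>0$ are smooth if $\ell\le n$. For $A>0$ and $\ell=n$, Guan and Sawyer \cite{GS} needed only $\Delta u\ge c_0$. Sawyer and Wheeden \cite{SW} treated $k$ close to a function of one variable, and Daskalopoulos and Savin \cite{DS} described all solutions for $k=(x^2+y^2)^{\alpha}$. For recent work on the related Weyl problem, see \cite{Weyl}.

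Under Guan's hypotheses, Chen, Li and Xu \cite{CLX} showed that $k\in G^{\ell+1}$ implies $u\in G^{\ell+1}$, and suggested that this index is the best one. To our knowledge theirs is the strongest Gevrey result for \eqref{MA}--\eqref{model}. The linear theory points to a smaller index. The operator $\p_s^2+s^{2\ell}\p_t^2$ is analytic hypoelliptic \cite{Gr}, while $\p_s^2+s^{2\ell}\p_t^2+(t^n\p_t)^2$ is Gevrey hypoelliptic of order $n(\ell+1)/(n(\ell+1)-\ell)$; see \cite{Ma,BT}. This order was shown to be optimal by M\'etivier \cite{Me} for $\ell=n=1$, and by Bove and Mughetti \cite{BM} in general. Other linear operators are treated in \cite{Chi,Ch2,BM2}. On the nonlinear side, analyticity was proved by Tartakoff and Zanghirati \cite{TZ} for smooth solutions of quasi-linear models of Grushin type, and by Huang and L\"u \cite{HL} for a Monge-Amp\`ere equation that degenerates at the boundary.

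As in \cite{Gu,CLX}, we use the partial Legendre transformation, which turns \eqref{MA} into
\begin{equation}\label{quasi}
w_{ss}+\p_t^2K(s,w)=0,\qquad K(s,y)=\int_0^yk(s,y')\,dy'.
\end{equation}

For $\sigma\ge1$, the class $G^\sigma(U)$ consists of the smooth functions that satisfy $|\p^\alpha f|\le C^{|\alpha|+1}|\alpha|!^\sigma$ on each compact subset of $U$. Thus $G^1$ is the analytic class. We set
\[
\delta=\frac1{\ell+1},\qquad
\sigma_*=\begin{cases}1,&A=0,\\[2pt] \dfrac{n(\ell+1)}{n(\ell+1)-\ell},&A>0.\end{cases}
\]

\begin{thm}\label{main}
Let $k\in C^\infty(\Omega)$ satisfy \eqref{model} with any $\ell,n\ge1$, and let $u$ be a convex solution of \eqref{MA}. If $A=0$, assume that $u$ is strictly convex. If $A>0$, assume that $u_{yy}\ge c_0>0$ near the origin. Then $u\in C^\infty(\Omega)$. Moreover, if $\sigma\ge\sigma_*$ and $k\in G^\sigma(\Omega)$, then $u\in G^\sigma(\Omega)$.
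\end{thm}

\begin{thm}\label{sharp}
Let $k$ be any real analytic function satisfying \eqref{model} with $A>0$. Near the origin, \eqref{MA} has a smooth convex solution with $u_{yy}\ge c_0>0$ which is not of class $G^\sigma$ in any neighborhood of the origin, for any $\sigma<\sigma_*$.
\end{thm}

\begin{thm}\label{finite}
Let $k\in C^\infty(\Omega)$ be nonnegative, and suppose that its restriction to each line has only zeros of order at most $2\ell$. Then every convex solution of \eqref{MA} with $\Delta u\ge c_0>0$ is smooth. If $\sigma\ge\ell+1$ and $k\in G^\sigma(\Omega)$, then $u\in G^\sigma(\Omega)$.
\end{thm}

\begin{rmk}
In the range $1\le\ell\le n$ of \cite{CLX} we have $\sigma_*\le2$, and $\sigma_*<\ell+1$ except when $A>0$ and $\ell=n=1$. Theorem \ref{main} also removes the hypotheses $\ell\le n$ and $u\in C^{1,1}$, the second by a theorem of B{\l}ocki \cite{Bl}. For $A=0$ it weakens the hypothesis on $u$ further, since $u_{yy}\ge c_0$ then implies strict convexity.
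\end{rmk}

\begin{rmk}
The assumptions on $u$ cannot be dropped. The function $(x^2+y^2)^{3/2}$ solves \eqref{MA} with $k=18(x^2+y^2)$. For $k=x^{2\ell}$, take $u=|x|^{\ell+1}g_\pm(y)$ on $\pm x\ge0$, where $g_\pm>0$ solve $\ell gg''-(\ell+1)g'^2=\delta$ and $g_+(0)\ne g_-(0)$. This is a $C^{1,1}$ convex solution that is not smooth.
\end{rmk}

\begin{rmk}
The index $\ell+1$ in Theorem \ref{finite} is optimal, by Theorem \ref{sharp} with $k=x^{2\ell}+y^2$. If \eqref{model} holds with $A>0$ and only $\Delta u\ge c_0$ is known, Theorem \ref{finite} shows that $u$ is smooth. Then Theorem \ref{main} applies, possibly after exchanging $(x,\ell)$ with $(y,n)$. We do not determine the exact index of an individual $k$ outside the class \eqref{model}.
\end{rmk}

Section \ref{s2} deals with equation \eqref{quasi}. Theorems \ref{main} and \ref{finite} are deduced in Section \ref{s3}, and Theorem \ref{sharp} is proved in Section \ref{s4}. The proofs of five technical lemmas are collected in Section \ref{s5}.

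\section{Gevrey regularity for the quasi-linear equation}\label{s2}

The problem is local, so we may take $0\le k\in C_0^\infty(\R^2)$. Then $|\nabla k|\le C\sqrt k$, and $\sqrt k$ is Lipschitz. Let $w$ be a real Lipschitz weak solution of \eqref{quasi} near the origin, with $w(0,0)=0$. Write $\|\cdot\|$ for the $L^2$ norm and put
\[
a=k(s,w),\qquad q=\sqrt a,\qquad E(f)^2=\|f_s\|^2+\|qf_t\|^2 .
\]
For real $f$ and a real cutoff function $\chi$,
\begin{equation}\label{cacc}
E(\chi f)^2=-\big(f_{ss}+\p_t(af_t),\chi^2f\big)+\int(\chi_s^2+a\chi_t^2)f^2 .
\end{equation}
We use two conditions on $k$.
\begin{itemize}
\item[(F)] For each $b\in\R$, the function $k(s,bs)$ vanishes at $s=0$ to order at most $2\ell$.
\item[(G$_\sigma$)] In a fixed neighborhood of the origin $k\in G^\sigma$, and for all integers $N\ge1$ and $1\le p\le N+1$,
\[
|k_y|\le CN^{\sigma-1}\sqrt k\,\omega_N,\qquad |\p_y^pk|\le C^pp!\,N^{(\sigma-1)p}\omega_N^2,
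\]
where $\omega_N=\sqrt k+N^{\sigma(\delta-1)}$.
\end{itemize}
In this section $\omega_N$ is evaluated at $(s,w)$.

\begin{thm}\label{quasithm}
If {\rm(F)} holds, then $w$ is smooth near the origin. If {\rm(G$_\sigma$)} also holds, then $w\in G^\sigma$ near the origin.
\end{thm}

The subelliptic estimate below comes from the fact that $w$ is nearly affine in $s$ wherever $q$ is small.

\begin{lem}\label{sub}
Assume {\rm(F)}. There is a square $Q$ centered at the origin such that, for all Lipschitz $f$ supported in $Q$ and all $T\ge1$,
\begin{equation}\label{subest}
\|\mathbf 1_{\{|D_t|\ge T\}}f\|\le CT^{-\delta}E(f).
\end{equation}
\end{lem}

\begin{proof}
Let $I\times\{t_0\}$ be a segment of small length $r$ near the origin. Let $\alpha$ be the affine function equal to $w(\cdot,t_0)$ at the endpoints of $I$, and put $g(s)=k(s,\alpha(s))$ and $m^2=\max_Ig$. The slope of $\alpha$ is bounded, so (F) and compactness give $\sum_{j\le2\ell}|g^{(j)}|\ge c$ on $I$. Comparing $g$ with its Taylor polynomial of degree $2\ell$, we get $m\ge cr^\ell$ and $r|g'|\le Cm^2$ on $I$. Hence $\sqrt g\ge m/2$ on a subinterval $J$ of length $cr$.

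Put $\eps=m+\max_Iq(\cdot,t_0)$. Take $\eta\in C_0^\infty(-1,1)$ with integral one, and let $v(s)=\int w(s,t_0+r\eps t)\eta(t)\,dt$. By \eqref{quasi},
\[
v''(s)=\frac1{r\eps}\int(aw_t)(s,t_0+r\eps t)\,\eta'(t)\,dt .
\]
Since $q$ is Lipschitz, $|v''|\le C\eps/r$ on $I$. Also $|v-w(\cdot,t_0)|\le Cr\eps$. Thus $|w(\cdot,t_0)-\alpha|\le Cr\eps$, and so $|q(\cdot,t_0)-\sqrt g|\le Cr\eps$ on $I$. For small $r$ this gives first $\eps\le4m$ and then $q(\cdot,t_0)\ge m/4$ on $J$. Consequently
\begin{equation}\label{lower}
q\ge cr^\ell\quad\text{on }J\times[t_0,t_0+h],\qquad h=r^{\ell+1}.
\end{equation}

For $F=f(\cdot,t_0+h)-f(\cdot,t_0)$, Poincar\'e's inequality and \eqref{lower} give
\[
\int_I|F|^2\le Cr^2\int_I|F_s|^2+C\int_J|F|^2
\le Cr^2\int_I|F_s|^2+\frac{Cr^2}h\int_I\int_{t_0}^{t_0+h}q^2|f_t|^2 .
\]
Summing over $I$ and integrating in $t_0$, we obtain $\|f(\cdot,\cdot+h)-f\|\le Ch^\delta E(f)$ for small $h$. Averaging the square over $0<h<1/T$ proves \eqref{subest} for large $T$. For bounded $T$ use $\|f\|\le C\|f_s\|$.
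\end{proof}

\begin{lem}\label{smooth}
Under {\rm(F)}, $w\in C^\infty(Q)$.
\end{lem}

The proof is given in Section \ref{s5}. From now on assume (G$_\sigma$) as well. By \eqref{lower}, the smooth function $a(\cdot,0)$ is not flat at $0$. We can therefore choose small $r,r'>0$ such that $a\ge c$ for $r\le|s|\le2r$, $|t|\le2r'$. For $0<d\le1$ and $N\ge1$, let
\begin{gather*}
R_d=\{|s|<(2-d)r,\ |t|<(2-d)r'\},\\
e_N(d)=\|\p_s\p_t^Nw\|_{R_d}+\|q\p_t^{N+1}w\|_{R_d}+N^{\sigma\delta}\|\p_t^Nw\|_{R_d},
\end{gather*}
where the norms are those of $L^2(R_d)$. The one-dimensional Sobolev inequality in each variable gives
\begin{equation}\label{sob}
\|\p_t^jw\|_{L^\infty(R_d)}\le C\big(e_j(d)+e_{j+1}(d)\big).
\end{equation}

\begin{prop}\label{tang}
Let $\nu=2\sigma+1$. There are $C_0,B\ge1$ such that
\begin{equation}\label{ind}
e_N(d)\le C_0(B/d)^{(N-4)_+}N!^\sigma N^{-\nu}\qquad(N\ge1,\ 0<d\le1).
\end{equation}
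\end{prop}

For $N\ge6$, the function $f=\p_t^Nw$ satisfies
\begin{equation}\label{diffeq}
f_{ss}+\p_t(af_t)=-(N+1)a_tf_t-\tbinom{N+2}2a_{tt}f-G_N .
\end{equation}
Here $G_N$ is the sum of those terms in Fa\`a di Bruno's formula for $\p_t^{N+2}K(s,w)$ that contain no derivative of $w$ of order $N$ or more. The next lemma is also proved in Section \ref{s5}.

\begin{lem}\label{rem}
Let $N\ge6$, and assume \eqref{ind} for the orders $1,\dots,N-1$. If $B$ exceeds a constant independent of $N$, then
\[
N^{-\sigma}\|G_N/\omega_N\|_{R_d}\le C(B/d)^{N-5}N!^\sigma N^{-\nu}\qquad(0<d\le1),
\]
with $C$ independent of $B$, $N$ and $d$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{tang}]
Choose $C_0$ so that \eqref{ind} holds for $N\le5$ and all $B\ge1$. Let $N\ge6$, assume \eqref{ind} for lower orders, and put $d'=d(1-1/N)$. Take a product cutoff $\chi$ supported in $R_{d'}$, equal to $1$ on $R_d$, with $|\nabla\chi|\le CN/d$. Since $q\ge c$ on $\supp\chi_s$, we have $\chi_s^2+a\chi_t^2\le C(N/d)^2q^2$. Set
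\[
E=E(\chi f),\quad X=\frac{N^\sigma}de_{N-1}(d'),\quad Y=N^{-\sigma}\Big\|\frac{G_N}{\omega_N}\Big\|_{R_{d'}},\quad Z=N^\sigma\|\omega_N\chi f\| .
\]
By (G$_\sigma$), $|a_t|\le CN^{\sigma-1}q\omega_N$ and $|a_{tt}|\le CN^{2\sigma-2}\omega_N^2$. So \eqref{cacc} and \eqref{diffeq} give
\[
E^2\le C\big(X^2+(E+X)Z+Z^2+YZ\big),
\]
whence $E\le C(X+Y+Z)$.

Next write $\chi f=\p_t(\chi\p_t^{N-1}w)-\chi_t\p_t^{N-1}w$. Using this at frequencies below $T$ and \eqref{subest} above $T$, we get
\[
\|\chi f\|\le CT^{-\delta}E+C(T+N/d)\|\p_t^{N-1}w\|_{R_{d'}} .
\]
With $T=MN^\sigma$, $M\ge1$, it follows that
\[
Z\le N^\sigma\|q\chi f\|+N^{\sigma\delta}\|\chi f\|\le CM^{-\delta}E+CMX .
\]
Fixing $M$ large, we obtain $e_N(d)\le C(E+Z)\le C(X+Y)$. Since $(d/d')^{N-5}\le e$, the induction hypothesis and Lemma \ref{rem} yield
\[
e_N(d)\le CB^{-1}(B/d)^{N-4}N!^\sigma N^{-\nu},
\]
with $C$ independent of $B$. This is \eqref{ind} if $B$ is large.
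\end{proof}

\begin{proof}[Proof of Theorem \ref{quasithm}]
By \eqref{sob} and \eqref{ind}, $w$ is of class $G^\sigma$ in $t$, uniformly on $R_1$. The same is true of $w_{ss}=-\p_t^2K(s,w)$ by composition, and of $w_s$ by interpolation in $s$.

Fix $(s_0,t_0)\in R_1$. Expand $w$ at $(s_0,t_0)$ and $K$ at $(s_0,w(s_0,t_0))$ in formal Taylor series. For a series $F=\sum F_\alpha X^\alpha$, put
\[
F^\flat=\sum_{|\alpha|\ge1}|F_\alpha|\,(|\alpha|-1)!^{1-\sigma}X^\alpha .
\]
Write $\ll$ for coefficientwise majorization. If $|\alpha|=i+|\alpha_1|+\dots+|\alpha_j|$ with $i+j\ge1$ and all $|\alpha_l|\ge1$, then $(i+j-1)!\prod_l(|\alpha_l|-1)!\le(|\alpha|-1)!$. Hence $K(s,w)^\flat\ll K^\flat(s,w^\flat)$. Equation \eqref{quasi} relates coefficients of equal total order, so
\[
\p_s^2w^\flat\ll\p_t^2K^\flat(s,w^\flat).
\]
The series $K^\flat$ and the Cauchy data of $w^\flat$ have convergent majorants independent of $(s_0,t_0)$. By induction on the power of $s$, $w^\flat$ is majorized by the solution of one fixed analytic Cauchy problem. That solution converges by the Cauchy--Kovalevskaya theorem. Thus $w\in G^\sigma(R_1)$.
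\end{proof}

\section{Gevrey regularity for the Monge-Amp\`ere equation}\label{s3}

A convex solution of \eqref{MA} cannot be affine on a segment that meets $\{k>0\}$ (Alexandrov and Heinz; see \cite{Fig}). We also use the planar case of B{\l}ocki's theorem \cite{Bl}: if $k\ge0$ is $C^{1,1}$ near the closure of a bounded convex domain, then the convex solution with zero boundary values is locally $C^{1,1}$. Applied to small sections, it shows that \emph{every strictly convex solution of \eqref{MA} is locally $C^{1,1}$.}

\begin{lem}\label{checkG}
Let $0\le k\in G^\sigma$. Then {\rm(G$_\sigma$)} holds if $\sigma\ge\ell+1$. It also holds if $k$ satisfies \eqref{model} and $\sigma\ge\sigma_*$.
\end{lem}

\begin{proof}
If \eqref{model} holds with $A=0$, Taylor's formula in $x$ gives $|\p_y^pk|\le C^{p+1}p!^\sigma x^{2\ell}$, which implies (G$_\sigma$).

If $A>0$, scaling shows that the Taylor series of $k$ at the origin contains only monomials $x^iy^j$ with $i/\ell+j/n\ge2$. Hence
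\begin{equation}\label{ky}
|\p_y^pk|\le C(|x|^\ell+|y|^n)^{2-p/n}\qquad(0\le p\le2n),
\end{equation}
and so $|\p_y^pk|\le Ck^{1-p/2n}$. For an arbitrary $k\ge0$, the last bound holds with $n=1$.

In both situations the condition on $\sigma$ reads $\sigma(1-\delta)/n\le\sigma-1$, so $\omega_N^{-1/n}\le N^{\sigma-1}$. This gives the required bounds for $p\le2n$. For $2n<p\le N+1$,
\[
|\p_y^pk|\le C^pp!\,(p-2n)!^{\sigma-1}\le C^pp!\,N^{(\sigma-1)(p-2n)}\le C^pp!\,N^{(\sigma-1)p}\omega_N^2 .\qedhere
\]
\end{proof}

Suppose that $u\in C^{1,1}$, $\nabla u(0)=0$ and $u_{yy}\ge c>0$. Then $(s,t)=(x,u_y)$ is a bi-Lipschitz change of variables near the origin. Regard $w=y$ and $v=u_x$ as functions of $(s,t)$. Almost everywhere,
\begin{equation}\label{leg}
w_t=1/u_{yy},\qquad v_t=-w_s,\qquad v_s=k(s,w)w_t ,
\end{equation}
so $w$ is a Lipschitz weak solution of \eqref{quasi}.

Conversely, let $w$ be a smooth solution of \eqref{quasi} with $w_t>0$. The last two relations in \eqref{leg} define $v$, and the form $v\,ds+t\,dw$ is closed. Its primitive, as a function of $(x,y)=(s,w)$, is a smooth convex solution of \eqref{MA}.

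The inverse function theorem holds in $G^\sigma$ \cite{Ko}, and $u_{xx}=(k+u_{xy}^2)/u_{yy}$. Hence, if $k\in G^\sigma$, then $u\in G^\sigma$ if and only if $w\in G^\sigma$. The same holds in $C^\infty$.

It remains to produce the lower bound for $u_{yy}$. The first of the next two lemmas is a Bernstein estimate in the spirit of \cite{SW}. The second extends the reduction in \cite{GS} and is proved in Section \ref{s5}.

\begin{lem}\label{bern}
If \eqref{model} holds with $A=0$ and $u$ is strictly convex, then $u_{yy}\ge c>0$ near the origin.
\end{lem}

\begin{proof}
We may assume $\nabla u(0)=0$. On a small disc, solve $\det D^2u_\eps=k+\eps$ with boundary values $u$. The $u_\eps$ are smooth in the disc and tend to $u$ in $C^1_{\rm loc}$. Let $M\ge1$. By strict convexity, for small $\eps$ the transforms $w$ of $u_\eps$ are defined on a rectangle $R$ centered at the origin and independent of $\eps$, on which $|w|\le1/M$.

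Put $a=k(s,w)+\eps$, $z=w_t$, $\mathcal M=\p_s^2+a\p_t^2$ and $|\nabla f|_a^2=f_s^2+af_t^2$. Then $|k_y|+|k_{yy}|\le Ca$ and
\[
\mathcal Mw=-k_yz^2,\qquad \mathcal Mz=-3k_yzz_t-k_{yy}z^3 .
\]
Let $\eta$ be a product cutoff in $R$, equal to $1$ near the origin. As $a\ge cs^{2\ell}$, we have $|\nabla\eta|_a^2+|\mathcal M\eta|\le C_\eta a$. At a maximum of $\Phi=\log z+2\log\eta+Mw^2/2$ we have $\nabla z/z=-2\nabla\eta/\eta-Mw\nabla w$. Since $|Mw|\le1$ and $az^2\le|\nabla w|_a^2$, at this point
\begin{align*}
0\ge\mathcal M\Phi&=-3k_yz_t-k_{yy}z^2-\frac{|\nabla z|_a^2}{z^2}+2\mathcal M\log\eta+M|\nabla w|_a^2-Mwk_yz^2\\
&\ge(M-C_1)|\nabla w|_a^2-C_\eta'a\eta^{-2},
\end{align*}
with $C_1$ independent of $M$. Choosing $M=C_1+1$ gives $\eta^2z^2\le C'_\eta$ there. Hence $\eta^2z\le C$ on $R$. So $\p_y^2u_\eps\ge c$ on a fixed neighborhood of the origin, and we let $\eps\to0$.
\end{proof}

\begin{lem}\label{dir}
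Suppose that $k>0$ almost everywhere, $u$ is strictly convex and $\Delta u\ge c_0>0$. Then $u_{ee}\ge c>0$ near the origin for some unit vector $e$.
\end{lem}

\begin{proof}[Proof of Theorems \ref{main} and \ref{finite}]
By the elliptic theory we need only work near a zero of $k$, which we translate to the origin. In all cases $u$ is strictly convex, either by assumption or because $k$ does not vanish identically on any segment. Hence $u$ is locally $C^{1,1}$.

We have $u_{yy}\ge c$ near the origin: by assumption if $A>0$, by Lemma \ref{bern} if $A=0$, and by Lemma \ref{dir} and a rotation in Theorem \ref{finite}. Condition (F) holds in each case, and Lemma \ref{checkG} provides (G$_\sigma$) when $k\in G^\sigma$. Apply Theorem \ref{quasithm} to $w$ and return to $u$.
\end{proof}

\section{Optimality of the index}\label{s4}

Let $k$ be as in Theorem \ref{sharp}. Put $\theta=1/\sigma_*$ and $\Lambda=|s|^\ell+|t|^n$, and note that $\ell\delta=1-\delta=n(1-\theta)$.

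Let $w_0$ be the analytic solution of \eqref{quasi} with $w_0(0,t)=t$ and $\p_sw_0(0,t)=0$. The function $\gamma(s)=w_0(s,0)$ satisfies $|\gamma''|\le C(k+|k_y|)\le C(|s|^\ell+|\gamma|)$, so $\gamma=O(|s|^{\ell+2})$. Therefore $a=k(s,w_0)\approx\Lambda^2$. The linearization of \eqref{quasi} at $w_0$ is
\[
\cl f=f_{ss}+\p_t^2(af).
\]
Let $P(s,t)$ be the sum of the Taylor monomials $s^it^j$ of $a$ with $i/\ell+j/n=2$. Then $P\approx\Lambda^2$, and Taylor's formula in $t$ gives
\begin{equation}\label{split}
a=P+\sum_{j=0}^{2n}c_j\pi_j,\qquad \pi_j=|s|^{\ell(2-j/n)}t^j .
\end{equation}
All $c_j$ tend to $0$ at the origin, $c_{2n}$ is analytic, and the other $c_j$ depend only on $s$. Put
\[
\cl_0f=f_{ss}+\p_t^2(Pf),\qquad H(z)=-\p_x^2+P(x,z).
\]

We first find a singular solution of $\cl\phi=0$. The constructions in \cite{Me,BM} concern exact model operators, so we argue differently. The link with the nonlinear eigenvalue problem for $H(z)$ follows Christ \cite{Ch1,Ch2}. The use of weights on either side of an eigenvalue goes back to Agmon and Nirenberg \cite{AN}.

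\begin{lem}\label{eig}
The set $\Sigma$ of $z\in\mathbb C$ for which $H(z)\psi=0$ has a nonzero solution in $L^2(\R)$ is discrete and nonempty. Such solutions are Schwartz functions.
\end{lem}

The set $\Sigma$ is invariant under conjugation, and it contains no real point because $P\ge0$. Call $\rho\ge0$ \emph{critical} if $\operatorname{Im}z=-\rho$ for some $z\in\Sigma$.

Let $\hat f(s,\tau)$ be the Fourier transform of $f$ in $t$. Define Hilbert spaces $\ch_{\rho,m}$ by
\[
\|f\|_{\rho,m}=\|W_{\rho,m}\hat f\|,\qquad W_{\rho,m}(\tau)=\langle\tau\rangle^me^{\rho\langle\tau\rangle^\theta/\theta}.
\]
Let $\cg$ be the set of compactly supported functions that belong to $G^\sigma(\R^2)$ for some $\sigma<\sigma_*$. It lies in every $\ch_{\rho,m}$. For $W=W_{\rho,m}$ we have
\[
|W(\tau)-W(\tau')|\le CW(\tau')\langle\tau'\rangle^{\theta-1}e^{C|\tau-\tau'|^\theta}.
\]
So Young's inequality gives
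\begin{equation}\label{comm}
\|[W(D_t),c]f\|\le C\|f\|_{\rho,m+\theta-1}\qquad(c\in\cg).
\end{equation}
On a small disc $U$ centered at the origin, Poincar\'e's inequality in $s$ gives
\begin{equation}\label{coer}
-\operatorname{Re}(\cl f,f)=E(f)^2-\tfrac12\int a_{tt}|f|^2\ge\tfrac12E(f)^2\ge c\|f\|^2,\qquad f\in C_0^\infty(U).
\end{equation}

\begin{lem}\label{weight}
Let $m\ge0$, and let $\rho\ge0$ be noncritical. Put
\[
\tn f^2=\sum_{j=0}^{2n}\Big(\|\pi_jf\|_{\rho,m+2}^2+\|t^jf\|^2_{\rho,m+2\delta+j(1-\theta)}\Big).
\]
If $U$ is small enough, then $\tn f\le C\|\cl f\|_{\rho,m}$ for all $f\in C_0^\infty(U)$ with $\tn f<\infty$.
\end{lem}

Both lemmas are proved in Section \ref{s5}. Fix $z_1\in\Sigma$ with $\operatorname{Im}z_1=-\rho_1<0$, and a noncritical $\rho_2>\rho_1$. Take $U$ so small that Lemma \ref{weight} holds for $(\rho,m)=(0,0)$, $(\rho_2,0)$ and $(0,3)$. We also require that the analytic solutions $\phi_0,\phi_1$ of $\cl\phi=0$, with Cauchy data $(1,0)$ and $(0,1)$ on $s=0$, exist in $U$.

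Since $|a_t|\le C\sqrt a$, \eqref{coer} and the Lax--Milgram lemma give a bounded right inverse $\cl^{-1}$ on $L^2(U)$, with $\cl^{-1}\cl f=f$ for $f\in C_0^\infty(U)$. The operator $\cl$ is hypoelliptic by the theorem of Ole\u{\i}nik and Radkevi\v{c} \cite{OR}, because $a\ge0$ and the fields $\p_s$, $a\p_t$ satisfy the bracket condition.

Choose real $\chi_0,\chi\in\cg$ supported in $U$, with $\chi_0=1$ on a disc $U_0$ centered at the origin and $\chi=1$ near $\supp\chi_0$. Put $Sg=\chi\cl^{-1}(\chi_0g)$. Near $\supp\nabla\chi$, the function $\cl^{-1}(\chi_0g)$ solves a homogeneous elliptic equation with analytic coefficients. Hence, for all $\rho,m\ge0$,
\begin{equation}\label{LS}
\|\cl Sg\|_{\rho,m}\le C\|g\|_{\rho,m},\qquad\text{and }\cl Sg=g\text{ in }U_0 .
\end{equation}

\begin{prop}\label{lin}
The equation $\cl\phi=0$ has a real smooth solution near the origin which is not $G^\sigma$ in any neighborhood of the origin, for any $\sigma<\sigma_*$.
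\end{prop}

\begin{proof}
Suppose not. If $g\in\cg$ vanishes near $\{s=0\}$, then $Sg\in\cg$: near the origin by our supposition, and elsewhere by ellipticity. Lemma \ref{weight} and \eqref{LS} then give
\[
\|Sg\|_{\rho,2\delta}\le C\|g\|_{\rho,0}\qquad(\rho=0,\ \rho_2).
\]
Such $g$ are dense in $\ch_{\rho,0}$, since the norm involves no derivative in $s$. As $S$ is continuous on $L^2$, the estimate holds on all of $\ch_{\rho,0}$. By the three lines theorem it holds for $\rho=\rho_1$ too. Taking $g=\cl f$, we obtain
\begin{equation}\label{false}
\|f\|_{\rho_1,2\delta}\le C\|\cl f\|_{\rho_1,0}\qquad(f\in C_0^\infty(U_0)).
\end{equation}

For large $\lambda$, introduce the variables
\begin{equation}\label{scale}
x=\lambda^\delta s,\qquad r=\lambda^{\theta-1}(\tau-\lambda).
\end{equation}
Multiplication by $t$ becomes $\lambda^{\theta-1}i\p_r$. Writing $\hat f(s,\tau)=F(x,r)$, we have
\begin{equation}\label{scaled}
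\begin{gathered}
\widehat{\cl_0f}=\lambda^{2\delta}\big(\p_x^2-(\tau/\lambda)^2P(x,i\p_r)\big)F,\qquad
\widehat{\pi_jf}=\lambda^{2\delta-2}\pi_j(x,i\p_r)F,\\
W_{\rho,m}(\tau)/W_{\rho,m}(\lambda)\to e^{\rho r}\quad\text{locally uniformly in $r$ as }\lambda\to\infty .
\end{gathered}
\end{equation}

Fix $F\in C_0^\infty(\R^2)$, let $f_\lambda$ be the corresponding function, and put $\mu_\lambda=W_{\rho_1,0}(\lambda)\lambda^{(1-\theta-\delta)/2}$. After normalization, $W_{\rho_1,m}(D_t)f_\lambda$ concentrates at the origin in $L^2$. So by \eqref{comm},
\[
\|(c-c(0,0))f_\lambda\|_{\rho_1,m}=o(\mu_\lambda\lambda^m)\qquad(c\in\cg).
\]
The same applies to $\lambda^{-2\delta}\p_s^2f_\lambda$, $\lambda^{2-2\delta}Pf_\lambda$ and $\lambda^{2-2\delta}\pi_jf_\lambda$, which have the same form as $f_\lambda$.

Let $\chi_1\in\cg$ be a product cutoff in $U_0$, equal to $1$ near the origin. Since $|s|\le C\lambda^{-\delta}$ on $\supp f_\lambda$, \eqref{split} gives
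\[
\|\chi_1f_\lambda-f_\lambda\|_{\rho_1,2\delta}+\|\cl(\chi_1f_\lambda)-\cl_0f_\lambda\|_{\rho_1,0}=o(\mu_\lambda\lambda^{2\delta}).
\]
Apply \eqref{false} to $\chi_1f_\lambda$, divide by $\mu_\lambda\lambda^{2\delta}$ and let $\lambda\to\infty$. By \eqref{scaled},
\[
\|e^{\rho_1r}F\|\le C\|e^{\rho_1r}H(i\p_r)F\| .
\]
Now take $F=\psi(x)e^{-iz_1r}\zeta(r/R)$ with $\psi,\zeta\in C_0^\infty(\R)$, and let $R\to\infty$. We find $\|\psi\|\le C\|H(z_1)\psi\|$ for all $\psi\in C_0^\infty(\R)$. This contradicts $z_1\in\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We embed $w_0$ in a holomorphic family of solutions whose derivative is singular.

\smallskip
\textbf{Step 1: the linear problem.} Let $X_0$ be the Banach space of complex functions supported in $\supp\chi$ with finite norm
\[
\|f_{ss}\|_{0,3}+\|\Lambda\p_t^4f\|+\|\Lambda^2\p_t^5f\| .
\]
This norm controls $\|f\|_{0,3}$ and the $C^0$ norms of $f,f_s,f_t,f_{tt}$.

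The map $S:\ch_{0,3}\to X_0$ is bounded. By density it suffices to consider $f=Sg$ with $g$ smooth. Lemma \ref{weight} with $(\rho,m)=(0,3)$ controls $\|f\|_{0,3}$, $\|s^{2\ell}f\|_{0,5}$ and $\|t^{2n-i}f\|_{0,5-i}$ for $0\le i\le 2n$. These control $\|\Lambda^2\p_t^5f\|$. An integration by parts in $t$ then bounds $\|\Lambda\p_t^4f\|$. Finally, the identity $f_{ss}=\cl f-\p_t^2(af)$ and \eqref{LS} bound $\|f_{ss}\|_{0,3}$.

Define $X\subset X_0$ and $Y\subset\ch_{0,3}$ by adding $\operatorname{ess\,sup}_s|s|^{-\ell}|f(s,0)|$ to the norms. Put
\[
\Pi f=f-\chi\big(f(0,0)\phi_0+f_s(0,0)\phi_1\big).
\]
If $g\in Y$ and $f=\Pi Sg$, then $\cl f=g$ in $U_0$ and $f(0,0)=f_s(0,0)=0$. On $t=0$, near the origin,
\[
f_{ss}+a_{tt}f=g-2a_tf_t-af_{tt}=O(|s|^\ell\|g\|_Y).
\]
By Gronwall's lemma, $\Pi S:Y\to X$ is bounded.

Let $\phi$ be given by Proposition \ref{lin}, cut off near the origin. The same argument shows that $\tilde\phi=\Pi\phi\in X$. Near the origin, $\cl\tilde\phi=0$ and $\tilde\phi-\phi$ is analytic.

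\smallskip
\textbf{Step 2: a holomorphic family.} For small $f\in X$ put $w=w_0+f$ and
\[
\mathcal N(f)=\chi_0\p_t^2\big(K(s,w)-K(s,w_0)-af\big),
\]
using the holomorphic extension of $K$. We have $|w|\le C(|s|^\ell+|t|)\le C\Lambda^{1/n}$. As \eqref{ky} also holds for complex $y$, it follows that $|k(s,w)|\le C\Lambda^2$ and $|k_y(s,w)|\le C\Lambda$.

In $\p_t^jK(s,w)$, $j\le5$, a fifth derivative of $w$ carries the factor $k$, and a fourth derivative carries $k$ or $k_yw_t$. Every other term has at most one third derivative, and its remaining factors are bounded. Moreover $\p_t^2K(s,w)=kw_{tt}+k_yw_t^2=O(|s|^\ell)$ on $t=0$. The term $af$ is estimated in the same way. So $\mathcal N$ maps a ball of $X$ boundedly into $Y$. Being bounded, and pointwise holomorphic along complex lines, it is holomorphic. Also $\mathcal N(0)=0$ and $\mathcal N'(0)=0$.

By the implicit function theorem, the equation
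\[
f_\eps+\Pi S\mathcal N(f_\eps)=\eps\tilde\phi
\]
has a bounded solution $f_\eps=\eps\tilde\phi+O(\eps^2)$, holomorphic for $|\eps|<\eps_0$ and real for real $\eps$. The function $w_\eps=w_0+f_\eps$ solves \eqref{quasi} near the origin. For small real $\eps$ it is $C^1$, with $w_\eps(0,0)=0$ and $\p_tw_\eps(0,0)>0$. It is smooth near the origin by Theorem \ref{quasithm}.

\smallskip
\textbf{Step 3: some $w_\eps$ is singular.} Suppose that for every small real $\eps$ there is $\sigma<\sigma_*$ such that $w_\eps\in G^\sigma$ near the origin. Take $\sigma_j\uparrow\sigma_*$, and cutoffs $\eta_i\in\cg$ equal to $1$ near the origin, with supports shrinking to it. Let $\mathcal F$ be the Fourier transform on $\R^2$. The closed sets
\[
\big\{\eps\text{ real}:\ |\mathcal F(\eta_iw_\eps)(\xi)|\le j\,e^{-|\xi|^{1/\sigma_j}}\text{ for all }\xi\big\}
\]
cover an interval. By Baire's theorem, one of them contains an interval.

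The functions $\eps\mapsto\mathcal F(\eta_iw_\eps)(\xi)$ are holomorphic in $|\eps|<\eps_0$ and bounded uniformly in $\xi$. The two-constants theorem bounds them by $C\exp(-c|\xi|^{1/\sigma_j})$ on $|\eps|\le\eps_0/2$. Cauchy's formula gives the same bound for the derivative at $\eps=0$, which is $\mathcal F(\eta_i\tilde\phi)(\xi)$. Thus $\phi\in G^{\sigma_j}$ near the origin, a contradiction.

Hence some $w_\eps$ is in no $G^\sigma$ with $\sigma<\sigma_*$. The converse transformation of Section \ref{s3} gives the required $u$.
\end{proof}

\section{Technical lemmas}\label{s5}

\begin{proof}[Proof of Lemma \ref{smooth}]
Let $\ch^\gamma=L^2(\R_s;H^\gamma(\R_t))$. We know that $w\in\ch^1_{\rm loc}(Q)$. We show that $w\in\ch_{\rm loc}^\gamma(Q)$, $\gamma\ge1$, implies $w\in\ch_{\rm loc}^{\gamma+\delta/2}(Q)$.

Fix a real $\chi\in C_0^\infty(Q)$. Multiply $w$ by a product cutoff equal to $1$ near $\supp\chi$, and redefine $a$ and $q$ accordingly. Now $w\in\ch^\gamma$ is Lipschitz with compact support. For $s$ near the projection of $\supp\chi$,
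\[
w_{ss}+\p_t(aw_t)=F_0+\p_tF_1,
\]
where $F_0,F_1$ are bounded and vanish near $\supp\chi$.

Take an even $\beta\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Put $J_T=\beta(D_t/T)$ and $P_T=J_{2T}-J_T$. Call a family $G_T$ \emph{admissible} if
\[
|G_T|\le(q+T^{-1})R_T\quad\text{with}\quad\|R_T\|\le CT^{-\gamma}.
\]
Admissibility is preserved under multiplication by uniformly bounded functions. Since $q$ is Lipschitz, it is also preserved under convolution in $t$ with $T\psi(Tt)$, for $\psi$ in the Schwartz class.

Let $z=w_t$, $z_0=J_{T/8}z$ and $b=k_y(s,w)$. Then $z_0$ is bounded, $\|z-z_0\|\le CT^{1-\gamma}$ and $|b|\le Cq$. Moser's composition estimate in $H^\gamma(\R)$ gives $b-k_y(s,0)\in\ch^\gamma$, so $\|b-J_{T/8}b\|\le CT^{-\gamma}$. Considering spectra, we have
\[
P_T(bz)=P_T\big(b(z-z_0)\big)+P_T\big((b-J_{T/8}b)z_0\big).
\]
Hence $T^{-1}P_T(bz)$ is admissible. As $a_t=bz$, so is $P_Ta$. Next,
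\[
G_T:=[P_T,a]z=[P_T,a](z-z_0)+\sum_{j=-2}^2P_T\big((P_{2^jT}a)z_0\big).
\]
The sum is admissible by what we have just shown. The first term is admissible because
\[
|a(s,t')-a(s,t)|\le C\big(q(s,t)+|t-t'|\big)|t-t'| .
\]

The function $f=P_Tw$ satisfies $\|f\|+T^{-1}\|f_t\|\le CT^{-\gamma}$, and
\[
f_{ss}+\p_t(af_t)=-\p_tG_T+O(T^{-\infty})\quad\text{on }\supp\chi .
\]
By \eqref{cacc}, $E(\chi f)^2\le CT^{-\gamma}(E(\chi f)+T^{-\gamma})$, so $E(\chi f)\le CT^{-\gamma}$. Since $\|[P_T,\chi]w\|\le CT^{-\gamma-1}$, Lemma \ref{sub} gives $\|P_T(\chi w)\|\le CT^{-\gamma-\delta}$. Hence $\chi w\in\ch^{\gamma+\delta/2}$.

Thus all $\p_t^jw$ are locally in $L^2$. By Moser's estimate and \eqref{quasi}, so are all $\p_s^2\p_t^jw$. Therefore $\p_t^jw$ and $\p_s\p_t^jw$ are continuous. Equation \eqref{quasi} gives the continuity of the remaining derivatives by induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{rem}]
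All norms are taken on $R_d$, and $D=B/d$. Fa\`a di Bruno's formula and (G$_\sigma$) give
\[
\Big\|\frac{G_N}{\omega_N}\Big\|\le(N+2)!\sum_{p=1}^{N+1}(CN^{\sigma-1})^p\sum\frac{\|\omega_N\p_t^{j_0}w\|}{j_0!}\prod_{i=1}^p\frac{\|\p_t^{j_i}w\|_{L^\infty}}{j_i!}.
\]
The inner sum is over $j_0+\dots+j_p=N+2$ with $1\le j_i\le j_0\le N-1$. For $2\le j\le N-1$,
\[
\|\omega_N\p_t^jw\|\le e_{j-1}(d)+j^{-\sigma}e_j(d)\le CD^{(j-4)_+}j!^\sigma j^{-\sigma-\nu},
\]
and the last bound is trivial for $j=1$. For $i\ge1$ we have $j_i\le(N+2)/2\le N-2$. For $j\le N-2$, \eqref{sob} gives
\[
\|\p_t^jw\|_{L^\infty}\le CD^{(j-3)_+}j!\,(j-1)!^{\sigma-1}j^{-2}.
\]

We now collect the factors. First,
\[
N^pj_0!\prod_{i\ge1}(j_i-1)!\le N^p(N+2-p)!\le e^p(N+2)! .
\]
Second, $j_0\ge(N+2)/(p+1)$, so $j_0^{-\sigma-\nu}\le C^pN^{-\sigma-\nu}$. Third, the exponent of $D$ is $(j_0-4)_++\sum_{i\ge1}(j_i-3)_+$. It is at most $N+1-p$. It is also at most $N-5$: it vanishes if $j_0\le3$, and otherwise we use $\sum_{i\ge1}j_i\ge3$.

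Summing the factors $j_i^{-2}$, we obtain
\[
\|G_N/\omega_N\|\le(N+2)!^\sigma N^{-\sigma-\nu}D^{N-5}\sum_{p\ge1}C^pD^{-(p-6)_+}.
\]
The series is bounded independently of $B$ once $B\ge2C$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{dir}]
We may assume $k(0)=0$. For $p$ near $0$ and small $h$, put $\kappa=\sqrt{k(p)}$ and
\[
S(p,h)=\{\xi:\ u(p+\xi)-u(p)-\nabla u(p)\cdot\xi<h^2\}.
\]
By strict convexity, the sets $p+S(p,h)$ stay in a fixed small disc on which $D^2u$ is bounded. Since $\Delta u\ge c_0$, any disc contained in $S(p,h)$ has radius at most $Ch$. So there is a unit vector $e=e(p,h)$ with
\begin{equation}\label{thin}
|e\cdot\xi|\le Ch\quad\text{on }S(p,h).
\end{equation}

Let $D=\sup_{S(p,h)}|\xi|$. Alexandrov's estimate $h^4\le C|S|\int_{p+S}k$, with $S=S(p,h)$, gives $h\le CD(\kappa+D)$. Hence $h/D\le C(\kappa+\sqrt h)$. Consequently, two unit vectors satisfying a bound of the form \eqref{thin} span lines at an angle at most $C(\kappa+\sqrt h)$. This applies to $e(p,h)$ and $e(p,2h)$. It also applies to $e(p,h)$ and $e(0,2h)$ when $h$ is fixed and $p$ is close to $0$, since then $S(p,h)\subset S(0,2h)$.

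Suppose $\kappa>0$. On the disc of center $p$ and radius $c\kappa$ we have $k\approx\kappa^2$, $|\nabla k|\le C\kappa$ and $D^2u\ge c\kappa^2$. So $p+S(p,h_1)$ lies in this disc for $h_1=c'\kappa^2$. After John's normalization of this section, the right-hand side is comparable to $1$ and uniformly Lipschitz. Caffarelli's interior $C^{2,\alpha}$ estimate (see \cite{Fig}) then gives
\[
\xi\cdot D^2u(p)\xi\le Ch_1^2\quad\text{on }S(p,h_1).
\]
The larger eigenvalue of $D^2u(p)$ is at least $c_0/2$. Hence its unit eigenvector $e(p)$ satisfies \eqref{thin} with $h=h_1$.

Summing over the dyadic scales between $h_1$ and a fixed $h$, we see that the lines spanned by $e(p)$ and $e=e(0,2h)$ make an angle at most $C(\kappa|\log\kappa|+\sqrt h)$. This is less than $\pi/4$ if we first take $h$ small and then $p$ near $0$. Thus $u_{ee}\ge c_0/4$ almost everywhere near the origin.
\end{proof}

\begin{proof}[Proof of Lemma \ref{eig}]
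As in \cite{Ch1}, we apply Hadamard's theorem to a Wronskian. We use the Liouville--Green theorem \cite[Chapter 6]{Ol} in the following form. Suppose that $\xi'=\sqrt V$ has positive real part on $[x_0,\infty)$, and that
\[
\mathcal V(x)=\int_x^\infty|V^{-1/4}(V^{-1/4})''|<\infty .
\]
Then $\psi''=V\psi$ has a solution $V^{-1/4}e^{-\xi}(1+\eta)$ with $|\eta|,\ |V^{-1/2}\eta'|\le e^{\mathcal V}-1$. It is obtained from a uniformly convergent Volterra iteration, so it depends holomorphically on parameters.

After rescaling $x$, we may assume $P(x,0)=x^{2\ell}$. For $x\ge x_0=C(1+|z|)^{n/\ell}$, there is a convergent expansion
\[
\sqrt{P(x,z)}=x^\ell+\sum_{j\ge1}b_j(z)x^{\ell-j},
\]
with polynomials $b_j$ vanishing at $0$. Let $\xi_+$ be its termwise primitive, which contains $b_{\ell+1}(z)\log x$. Let $\psi_+$ be the corresponding solution for $V=P(\cdot,z)$, continued to $\R$. It is entire in $z$. By Gronwall's lemma on $[0,x_0]$, its Cauchy data at $x=0$ have finite order in $z$. It decays rapidly at $+\infty$ with all its derivatives, and solutions independent of it are not in $L^2$ there.

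Define $\xi_-$ and $\psi_-$ in the same way at $-\infty$. Then $\Sigma$ is the zero set of the entire function of finite order
\[
\mathcal W(z)=\psi_+\psi_-'-\psi_+'\psi_- .
\]
This function has no real zero, so $\Sigma$ is discrete.

For $z>0$ we have $P(\cdot,z)>0$ on $\R$, so $\xi_\pm$ extend to $\R$ and the theorem applies up to $x=0$. Put $\mu=n(\ell+1)/\ell$. By homogeneity, $\mathcal V(0)$ and $V'V^{-3/2}(0)$ are $O(z^{-\mu})$, and
\[
\xi_+(0)+\xi_-(0)=z^\mu(\alpha+\beta\log z)
\]
with real constants $\alpha,\beta$. Therefore
\[
\mathcal W(z)=2e^{-z^\mu(\alpha+\beta\log z)}\big(1+O(z^{-\mu})\big)\qquad(z\to+\infty).
\]
If $\Sigma$ were empty, then $\mathcal W=2e^{\Theta}$ with a real polynomial $\Theta$, and $\Theta(z)+z^\mu(\alpha+\beta\log z)\to0$ as $z\to+\infty$. This forces $\Theta(0)=0$, that is, $\mathcal W(0)=2$.

But for $z=0$ and $x>0$,
\[
\psi_+(x)=\psi_-(-x)=\sqrt{2\delta x/\pi}\;K_{\delta/2}(\delta x^{\ell+1}),
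\]
where $K_{\delta/2}$ is the modified Bessel function. Its expansion at $0$ gives
\[
\mathcal W(0)=-2\psi_+(0)\psi_+'(0)=-\frac\delta\pi\,\Gamma\Big(\frac\delta2\Big)\Gamma\Big(-\frac\delta2\Big)=\frac2{\sin(\pi\delta/2)}>2 .
\]
This contradiction shows that $\Sigma\ne\emptyset$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{weight}]
\textbf{Step 1.} For real $y$, put $V=1+x^{2\ell}+y^{2n}$. Then $\operatorname{Re}P(x,y-i\rho)\ge cV-C$ and $|V_{xx}|\le CV$. Pairing $H(y-i\rho)\psi$ with $V\psi$, for $\psi\in C_0^\infty(\R)$, gives
\[
\|V\psi\|\le C\|H(y-i\rho)\psi\|+C\|\psi\| .
\]
For large $|y|$ the last term can be absorbed. For bounded $y$ it can be removed by compactness, since $y-i\rho\notin\Sigma$. Plancherel's theorem in $r$ now gives, for $F\in C_0^\infty(\R^2)$,
\begin{equation}\label{carl}
\sum_{j=0}^{2n}\big\|e^{\rho r}\langle x\rangle^{\ell(2-j/n)}\p_r^jF\big\|\le C\|e^{\rho r}H(i\p_r)F\| .
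\end{equation}

\smallskip
\textbf{Step 2.} We may assume that $f$ is real and that $U$ lies in the unit disc. Integrating first in $s$, write
\[
\tn f^2=\int\Gamma(\tau)\,d\tau,\qquad\|\cl_0f\|_{\rho,m}^2=\int\Gamma_0(\tau)\,d\tau .
\]
Both densities are even. Let $F$ be $\hat f$ in the variables \eqref{scale}. Apply \eqref{carl} to $\zeta(r/R)F$, where $\zeta\in C_0^\infty(-2,2)$ equals $1$ on $[-1,1]$. The commutator with $\zeta(r/R)$ is bounded by $C/R$ times the terms on the left of \eqref{carl}, taken over $|r|\le2R$. The same bound holds for the error caused by the factor $(\tau/\lambda)^2$ in \eqref{scaled}, if $\lambda\ge\lambda_0(R)$. Increasing $\lambda_0$ if necessary, we get from \eqref{scaled}
\[
\int_{|\tau-\lambda|\le R\lambda^{1-\theta}}\Gamma\le C\int_{|\tau-\lambda|\le2R\lambda^{1-\theta}}(\Gamma_0+R^{-2}\Gamma)\qquad(\lambda\ge\lambda_0),
\]
with $C$ independent of $R$.

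Sum this over $\lambda=\lambda_i$, where $\lambda_{i+1}=\lambda_i+R\lambda_i^{1-\theta}$. The smaller intervals cover $[\lambda_0,\infty)$, and the larger ones have bounded overlap. Also $\int_{|\tau|\le\lambda_0}\Gamma\le C_R\|f\|^2$. Fixing $R$ large, we obtain
\begin{equation}\label{modelest}
\tn f\le C\|\cl_0f\|_{\rho,m}+C\|f\|,
\end{equation}
with $C$ independent of $U$.

\smallskip
\textbf{Step 3.} Given $\eps>0$, take $U$ so small that $|c_j|\le\eps$ on $U$ for all $j$, and that $c_{2n}$ agrees on $U$ with an element of $\cg$ bounded by $\eps$. The other $c_j$ commute with $W_{\rho,m}(D_t)$. By \eqref{split} and \eqref{comm},
\[
\|(\cl-\cl_0)f\|_{\rho,m}\le C\eps\tn f+C_\eps\|t^{2n}f\|_{\rho,m+1+\theta}\le2C\eps\tn f+C_\eps'\|f\| .
\]
The last step separates high and low frequencies and uses $\theta<1$. For small $\eps$, \eqref{modelest} therefore holds with $\cl$ in place of $\cl_0$. Finally, $\|f\|\le C\|\cl f\|$ by \eqref{coer}.
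\end{proof}

\end{document}
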